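# Dot Diagrams and the Monotone Hafnian Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haglund conjectured in 2000 that if the matches on $[2n]$ carry monotone real weights $a_{ij}$, then the polynomial $\sum_M\prod_{ij\in M}(z+a_{ij})$, summed over all perfect matchings, has only real zeros. It is the non-bipartite counterpart of the monotone column permanent theorem. We prove the conjecture for all sufficiently large $n$ when the differences between adjacent weights stay within a fixed, arbitrarily large, factor of one another. For unrestricted monotone weights in $[0,1]$ we show that the distances of the $n$ zeros from the real axis have sum $O(\log^3 n)$. We also settle, for every $n$, the case of a two-row dot diagram whose arcs have constant weight in each row. The full conjecture remains open.

## 1 Introduction

David Callan [3] drew a perfect matching of $[2n]$ as a *dot diagram*: two rows of $n$ dots, with *arcs* inside a row and *lines* between the rows. He showed that Klazar's drawings of ordered trees correspond to the diagrams with no uplines, and he found the distribution of uplines. The uplines and the top-row arcs together form a threshold graph. Counting matchings by their edges in a threshold graph is the $0/1$ case of a general problem about monotone weights.

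Put $N=2n\ge4$. For a real symmetric array $A=(a_{ij})_{i\ne j}$ on $[N]$, let
$$P_A(z)=\operatorname{haf}(A+zJ)=\sum_M\prod_{ij\in M}(z+a_{ij}),$$
where $J$ is the all-ones matrix and $M$ runs over the $(2n-1)!!$ perfect matchings.

**Definition** A *step* of $A$ is a difference $a_{ij}-a_{i,j+1}$ with $i\notin\{j,j+1\}$. The array is *monotone* if all its steps are nonnegative, that is, if every row is weakly decreasing.

Haglund's monotone hook hafnian conjecture [6, 7] asserts that $P_A$ has only real zeros when $A$ is monotone. Haglund proved this for threshold graphs, and Visontai [7] gave a multivariate form of that case. The corresponding statement for permanents was proved by Brändén, Haglund, Visontai and Wagner [2]. Their proof reduces to $0/1$ entries one column at a time. That reduction is not available for a hafnian, where each entry belongs to two rows. Our results allow real entries.

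**Theorem 1.** *For each $\kappa\ge1$ there is an $n_0$ with the following property. If $n\ge n_0$, all steps of $A$ are positive, and the largest step is at most $\kappa$ times the smallest, then $P_A$ has $n$ distinct real zeros.*

In particular, let $a$ be any symmetric $C^1$ function on $[0,1]^2$ with negative partial derivatives. Then the conjecture holds for $a_{ij}=a(i/N,j/N)$ once $N$ is large. The proof is by compactness and gives no value for $n_0$.

**Theorem 2.** *There is an absolute constant $C$ such that, for every monotone array with entries in $[0,1]$, the zeros $z_1,\dots,z_n$ of $P_A$ satisfy*
$$\sum_{j=1}^n|\operatorname{Im}z_j|\le C\log^3N.$$

Both proofs use a complex version of Sinkhorn's matrix scaling. The scaling equation resembles the quadratic vector equation of Ajanki, Erdős and Krüger [8]. From their work we borrow two ideas: to study the linearized equation by Perron–Frobenius theory, and to distinguish an edge from a cusp by a third moment. Our kernels have both signs, and the positivity comes instead from the covariances of the rows.

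Section 2 treats dot diagrams with constant arc weights. Section 3 constructs the scaling, Section 4 uses it to bound hafnians, and Section 5 deduces Theorem 2. Section 6 passes to the limit of a supposed sequence of counterexamples to Theorem 1. Section 7 solves the limiting form of the hafnian recurrence, and Section 8 obtains the contradiction.

## 2 Dot Diagrams and Legendre Polynomials

One case follows from two known theorems.

**Proposition 3.** *Give every top arc weight $\alpha$ and every bottom arc weight $\beta<\alpha$. Let the lines have weights $B=(b_{ij})$, where $\beta\le b_{ij}\le\alpha$ and each column of $B$ is weakly decreasing. Then $P_A$ has only real zeros.*

**Proof** After an affine change of $z$ we may take $\alpha=1$ and $\beta=-1$. Put $p(z)=\operatorname{per}(B+zJ)=\sum p_kz^k$. Let $r_k$ be the total weight, in $B+zJ$, of all sets of $k$ disjoint lines. Then $p(z+w)=\sum_m r_{n-m}\,m!\,w^m$. The mean of $(2k)!\cos^{2k}\theta$ is $(2k-1)!!^2$, so
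$$P_A(z)=\sum_k r_{n-2k}\,(2k-1)!!^2\,(z^2-1)^k=\frac1\pi\int_0^\pi p\big(z+\sqrt{z^2-1}\cos\theta\big)\,d\theta .$$
By Laplace's integral this equals $\sum p_kL_k(z)$, where $L_k$ is the Legendre polynomial.

The zeros of $p$ are real by [2], and so they lie in $[-1,1]$. Chasse [4], using a theorem of Iserles and Saff, showed that the map $z^k\mapsto L_k(z)$ preserves the property of having all zeros in $(-1,1)$. Taking limits covers the closed interval. ∎

## 3 Good Scalings

The hafnian ignores the diagonal, so we may fill it in. Let $a_{ii}$ be the mean of its two neighbors in row $i$. For $i=1,N$, continue the row by the smallest step. Since $a_{i,i-1}-a_{i,i+1}$ is a sum of two steps, all adjacent differences in the completed matrix lie between the smallest and largest steps.

We regard vectors as step functions on $[0,1]$ and matrices as kernels. Thus $\langle\psi\rangle=\int\psi$ is the mean of $\psi$, and $(K\psi)(r)=\int K(r,s)\psi(s)\,ds$. The symbol $\|\cdot\|$ denotes the $L^2$ norm or the corresponding operator norm. We write $fWf$ for the kernel $f(r)W(r,s)f(s)$, and $\mathbb H$ for the open upper half-plane.

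In this section $W=A+zJ$, where $A$ is a bounded real symmetric kernel that is weakly decreasing in each variable.

**Definition** A *good scaling* of $W$ is a complex function $f$, bounded away from $0$ and $\infty$, such that $K=fWf$ satisfies $K1=1$ and $\|K\|=1$. We put $F=\langle f\rangle$.

For a positive function $t$, let $M=\sqrt t\,W\sqrt t$. Expanding the product gives
$$MM^*=\Gamma+ww^*,\qquad w=\frac{M\sqrt t}{\sqrt{\langle t\rangle}},\tag{1}$$
where
$$\Gamma(r,s)=\langle t\rangle\sqrt{t(r)t(s)}\,\operatorname{Cov}\big(A(r,\cdot),A(s,\cdot)\big).$$
The covariance is taken for the probability density $t/\langle t\rangle$. Two decreasing functions have nonnegative covariance. Hence the positive semidefinite operator $\Gamma$ also has a nonnegative kernel.

**Lemma 4.** *Let $z\in\mathbb H$.*

(i) *For every $t$, the largest singular value of $M$ is simple.*

(ii) *A good scaling of $W$ is unique up to sign and satisfies $\operatorname{Im}(fF)<0$ everywhere. In particular $\operatorname{Im}F^2<0$, and we fix the sign by $\operatorname{Re}F>0$.*

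(iii) *If $A$ is a matrix, the good scaling exists, is holomorphic in $z$, and satisfies $\frac{d}{dz}\langle\log f\rangle=-F^2/2$.*

**Proof** (i) By (1), the second eigenvalue of $MM^*$ is at most $\|\Gamma\|$. The operator $\Gamma$ has a nonnegative unit eigenvector $g$ for $\|\Gamma\|$, and $\operatorname{Im}w>0$ everywhere. So the first eigenvalue is at least $\|\Gamma\|+|\langle gw\rangle|^2>\|\Gamma\|$.

(ii) Let $f$ and $g$ be good scalings, and put $\psi=g/f$. Then $K\psi=1/\psi$, so $\|1/\psi\|\le\|\psi\|$. Exchanging $f$ and $g$ gives the reverse inequality. Thus
$$\psi\cdot K\psi=1,\qquad\|K\psi\|=\|\psi\|.\tag{2}$$
This much also holds for real $z$. For $z\in\mathbb H$, part (i) shows that $\psi$ is constant, so $\psi=\pm1$.

Now take $t=|f|^2$ and $e=f/|f|$. Then $Me=\bar e$, $M^*\bar e=e$, and $w^*\bar e=F/\sqrt{\langle t\rangle}$. Since $\|\Gamma\|<1$, identity (1) gives
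$$\bar e=\frac F{\sqrt{\langle t\rangle}}\sum_{j\ge0}\Gamma^jw .$$
The sum has positive imaginary part. Hence $F\ne0$ and $\operatorname{Im}(1/(fF))>0$.

(iii) The function $\log\|M\|-\langle\log t\rangle$ is unchanged when $t$ is multiplied by a constant. It attains a minimum, because the diagonal entries give $\|M\|\ge\operatorname{Im}z\cdot\max t/N$. Normalize a minimizer so that $\|M\|=1$.

Since $M$ is symmetric, (i) gives a unit vector $y$ with $My=\bar y$. The derivative of $\log\|M\|$ with respect to $\log t_k$ is $|y_k|^2/N$. At the minimum we therefore have $|y_k|=1$ for all $k$, and $f=y\sqrt t$ is a good scaling.

Whenever $K1=1$, the symmetric kernel $K$ preserves the orthogonal complement of $1$. By (i), its norm there is less than $1$, so $I+K$ is invertible. This operator is the derivative of $f\cdot Wf$ with respect to $\log f$. The implicit function theorem continues $f$ holomorphically, and the continuation stays good nearby. Differentiating gives
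$$(I+K)(f'/f)=-Ff,\tag{3}$$
and taking means finishes the proof. ∎

## 4 An Upper Bound for the Hafnian

Let $\tau(K)$ denote the sum of the singular values of the operator $K$. Write $K_U$ for the principal submatrix on $U$.

**Lemma 5.** *Let $K$ be a complex symmetric $N\times N$ matrix with $\|K\|=1$. For even $j$, the root mean square of $|\operatorname{haf}K_U|$ over all $j$-subsets $U$ is at most $(j-1)!!\,(eN)^{\tau(K)}$.*

**Proof** Takagi's factorization gives $K_{kl}=\sum_i\sigma_iv_i(k)v_i(l)$, with singular values $\sigma_i$ and orthonormal $v_i$. Let $g_i$ be independent real standard Gaussians, and put $\xi=\sum\sqrt{\sigma_i}\,g_iv_i$. Wick's formula says $\operatorname{haf}K_U=\mathbb E\prod_{k\in U}\xi_k$.

By the inequalities of Minkowski and Maclaurin, with $j=2p$, the root mean square is at most
$$\mathbb E\langle|\xi|^2\rangle^p=\mathbb E\Big(\sum\sigma_ig_i^2\Big)^p=2^pp!\,[x^p]\prod_i(1-\sigma_ix)^{-1/2}.$$
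Every power sum of the $\sigma_i$ is at most $\tau=\tau(K)$. Hence the product is coefficientwise at most $(1-x)^{-\tau/2}$. This gives the bound $\tau(\tau+2)\cdots(\tau+2p-2)\le(2p-1)!!\,(eN)^\tau$. ∎

Monotonicity keeps $\tau$ small.

**Lemma 6.** *Let $A$ be a monotone matrix, $z\in\mathbb C$, and $f$ a good scaling of $A+zJ$. Put $t=|f|^2$ and $\lambda=\min t_k/\sum t_k$. Then $\tau(K)\le C\log N\log(1/\lambda)$, with $C$ absolute.*

**Proof** Divide $[0,1]$ into consecutive cells of lengths $t_k/\sum t_l$. Let $B$ be the kernel equal to $\langle t\rangle W_{kl}$ on the product of cells $k$ and $l$. It has the same nonzero singular values as $K$. For the Haar functions $h_I$ of the dyadic intervals $I$,
$$\tau(K)\le1+\sum_I\|Bh_I\|.$$

Suppose $\Phi,\Psi$ are piecewise linear, vanish at $0$ and $1$, and satisfy $0\le\Phi\le\Psi$. Summation by parts eliminates $z$, and monotonicity gives
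$$0\le B\Phi'\le B\Psi'.\tag{4}$$
The primitive of $h_I$ is a tent of height at most $|I|^{1/2}$, so $Bh_I\ge0$. Also $Bh_I=0$ unless $I$ has a cell boundary in its interior. The intervals touching $0$ or $1$ therefore contribute $O(\log(1/\lambda))$.

Group the remaining intervals as follows. For $j>m\ge1$, group $(m,j)$ consists of the $2^{j-m}$ intervals of length $2^{-j}$ that lie in $[2^{-m-1},2^{-m}]$ or in its mirror image. Let $\Psi$ be the trapezoid that equals $1$ on $[2^{-m-1},1-2^{-m-1}]$, so that $\|\Psi'\|^2=2^{m+2}$. The tents of the group have sum at most $2^{-j/2}\Psi$. By (4), summing over the group,
$$\sum\|Bh_I\|^2\le\Big\|\sum Bh_I\Big\|^2\le2^{m-j+2}.$$
At most $N$ terms are nonzero. By Cauchy–Schwarz, the group contributes at most $2\min(1,\sqrt N\,2^{(m-j)/2})$. The sum over $j$ is $O(\log N)$, and only $m\le\log_2(1/\lambda)$ contributes. ∎

## 5 The Zeros Are Nearly Real

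Let $A$ be a monotone matrix. In this section constants depend only on a bound for its entries. With $f(z)$ the good scaling, define
$$u(z)=\log\frac{|P_A(z)\prod_kf_k(z)|}{(N-1)!!}=\log\frac{|\operatorname{haf}K|}{(N-1)!!}.$$
By Lemma 4, $u-\log|P_A|$ is harmonic in $\mathbb H$.

**Proposition 7.** *There are constants $\rho\ge1$ and $C$ such that all zeros of $P_A$ lie in $|z|<\rho$, and*
$$u(z)\le C\log^3N\quad(\operatorname{Im}z\ge1/N,\ |z|\le5\rho),\qquad u(2i\rho)\ge-C\log^3N.$$

**Proof** Barvinok [1] showed that a hafnian is nonzero when all entries are within a small absolute constant of $1$. This bounds the zeros.

Increase $\rho$ if necessary. For $|z|\ge\rho$, the contraction principle in the supremum norm solves $\psi\cdot(J+A/z)\psi=1$, with $\psi=1+O(1/z)$ holomorphic in $1/z$. The resulting kernel is close to $J$, so
$$f=z^{-1/2}\big(1+O(1/z)\big)\tag{5}$$
is a good scaling. Hence $u$ extends harmonically to $|z|\ge\rho$, including $\infty$, where it vanishes. By Lemmas 5 and 6, $u\le C\log^3N$ on this region. Harnack's inequality now gives the lower bound at $2i\rho$.

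Next let $\operatorname{Im}z\ge1/N$ and $|z|\le5\rho$, and put $t=|f|^2$. Since $\|M\|=1$,
$$\langle t\rangle\ge|\langle t\cdot Wt\rangle|\ge\langle t\rangle^2\operatorname{Im}z,$$
so $\langle t\rangle\le N$. Also $1/|f|=|Wf|\le C\sqrt{\langle t\rangle}$. Thus $\lambda\ge cN^{-3}$, and Lemmas 5 and 6 give the upper bound. ∎

**Proof of Theorem 2** Apply the Poisson–Jensen formula to $u$ on the upper half-disk with center $i/N$ and radius $4\rho$. Its Green function $G$ with pole $2i\rho$ satisfies $G(z)\ge c(\operatorname{Im}z-1/N)$ on the part where $|z|\le\rho$. Summing over the zeros in the half-disk,
$$c\sum_j(\operatorname{Im}z_j-1/N)_+\le\sum G(z_j)\le\sup u-u(2i\rho)\le C\log^3N.$$
There are $n$ zeros, and the nonreal ones occur in conjugate pairs. The theorem follows. ∎

## 6 The Limit of a Sequence of Counterexamples

Fix $\kappa$, and suppose that Theorem 1 fails for infinitely many $N$. After rescaling, the counterexamples lie in the convex set of arrays with all steps in $[1/N,\kappa/N]$.

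This set contains $a_{ij}=-(i+j)/N$. For that array $P_A(2x)$ is the $n$th derivative of $\prod_{i=1}^N(x-i/N)$, so it has $n$ distinct real zeros. The leading coefficient of $P_A$ is the same for all arrays. The segment from this array to a counterexample therefore contains an array whose polynomial has a multiple real zero. Adding a constant to its entries, we obtain arrays $A_N$, with entries bounded by $2\kappa$, such that
$$P_{A_N}(0)=P_{A_N}'(0)=0.\tag{6}$$
We will show that this is impossible, passing to subsequences freely. We may assume that $A_N$ converges uniformly to a Lipschitz kernel $a$ that is strictly decreasing in each variable.

We twice use the following fact, for functions and for vectors:

> (∗) If $d$ is $C$-Lipschitz and $\|1/d\|\le C$, then $|d|\ge c(C)>0$.

Indeed, if $|d|$ takes the value $\epsilon$, then $\|1/d\|^2\ge\int_0^{1/2}(\epsilon+Cs)^{-2}ds$.

**Lemma 8.** *For $z$ in a bounded subset of $\mathbb H$ and $N$ large, the good scalings $f_N(z)$ of $A_N+zJ$ are bounded, bounded away from zero, and Lipschitz in $s=k/N$, uniformly in $N$ and $z$.*

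**Proof** Put $t=|f_N|^2$, $T=\langle t\rangle$ and $\mu=\langle|f_N|\rangle$. Let $s_0$ and $V$ be the mean and variance of $s$ for the density $t/T$. All steps are at least $1/N$, so every covariance in (1) is at least $V$. Hence $1\ge\|\Gamma\|\ge T^2V$, that is,
$$\langle t\,(s-s_0)^2\rangle\le1/T.\tag{7}$$
From $1/f_N=Wf_N$ we get $t\ge(C\mu)^{-2}$, and then (7) gives $\sqrt T\le C\mu$.

On the other hand, split the mean defining $\mu$ according to whether $|s-s_0|\le\delta$. For $N\ge1/\delta$, Cauchy–Schwarz and (7) give
$$\mu\le\sqrt{3\delta T}+1/(\delta\sqrt T).$$
A small fixed $\delta$ now shows that $T$ is bounded. So $1/f_N=Wf_N$ is bounded and Lipschitz, and (∗) completes the proof. ∎

By the theorems of Montel and Arzelà–Ascoli, we may assume that $f_N(z)\to f(z)$ uniformly on $[0,1]$ and locally uniformly in $z\in\mathbb H$. The limit is a good scaling of $a+zJ$. It is holomorphic in $z$, and it satisfies Lemma 4(ii), the derivative formula of Lemma 4(iii), and (5).

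As $z\to0$, the functions $f(z)$ have uniform limit points, and these are Lipschitz good scalings of $a$. We next describe such scalings. Given one of them, call a continuous $\psi$ with $\psi\cdot K\psi=1$ a *solution*. The *standard solutions* are $\pm1$ and $\pm\omega$, where $\omega=\bar f/f$.

**Lemma 9.** *Let $x$ be real, and let $f$ be a continuous good scaling of $a+xJ$. Then $F\ne0$, and every solution with $\|K\psi\|=\|\psi\|$ is standard. Exactly one of the following holds.*

* **Bulk:** *$F^2$ is not real, and $I+K$ is invertible.*
* **Exterior:** *$f$ is real or purely imaginary, and $I+K$ is invertible.*
* **Edge:** *$f$ is real or purely imaginary, and $\ker(I+K)$ is spanned by a real unit vector $\varphi$ with $\langle f\varphi\rangle\ne0$.*

**Proof** Take $t=|f|^2$. Now $M$ is real and $M^2=\Gamma+ww^*$. The kernel of $\Gamma$ is strictly positive.

Let $y$ be an eigenvector of $M$ for $1$ or $-1$. We claim that $\langle|f|y\rangle\ne0$. Otherwise $\langle wy\rangle=0$, so $\Gamma y=y$. Since $\|\Gamma\|\le1$, the Perron–Frobenius theorem for positive kernels makes $y$ a multiple of a positive function, a contradiction. The claim also shows that each of the two eigenspaces has dimension at most one.

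With $e=f/|f|$ we have $Me=\bar e$. Thus $\operatorname{Re}e$ and $\operatorname{Im}e$ lie in the eigenspaces for $1$ and $-1$, respectively.

Suppose both are nonzero. By the claim, $\operatorname{Re}F$ and $\operatorname{Im}F$ are nonzero, so $F^2$ is not real. The two eigenvectors are not proportional, so the continuous function $\operatorname{Re}\omega$ is not constant. If $\|K\psi\|=\|\psi\|$, then $e\psi$ lies in the span of $e$ and $\bar e$. Hence $\psi=\alpha+\beta\omega$ and $K\psi=\alpha+\beta\bar\omega$. The equation $K\psi=-\psi$ forces $\alpha=\beta=0$. The equation $\psi\cdot K\psi=1$ reads $\alpha^2+\beta^2+2\alpha\beta\operatorname{Re}\omega=1$, and so forces $\psi$ to be standard.

Otherwise $f$ is real or purely imaginary. Then $e$ is constant, $F\neq0$ and $K=\pm M$. If $\|K\psi\|=\|\psi\|$, then $\psi=\alpha+\beta\varphi$, where the second term is present only in the edge case. For a solution, $\alpha^2-\beta^2\varphi^2=1$. Since $\varphi$ is continuous with mean zero, $\varphi^2$ is not constant. Hence $\psi=\pm1$. ∎

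By (2) and Lemma 9, the continuous good scalings of $a$ agree up to sign and conjugation. Fix a limit point $f$ of $f(z)$ as $z\to0$, and put $K=faf$.

Reversing the order of $[N]$ and negating $A_N$ preserves our hypotheses and turns an imaginary scaling into a real one. In the exterior and edge cases we may therefore assume $f>0$. In those cases $f(z)\to f$ as $z\to0$ in $\mathbb H$.

**Lemma 10.** *In the edge case, $\langle\varphi^3\rangle\ne0$ and the solution $1$ is isolated.*

**Proof** Near $(g,z)=(f,0)$, consider the equation $g\cdot(a+zJ)g=1$ together with the coordinate $b=\langle\varphi g/f\rangle$. Writing $g=f(1+\epsilon)$, their linearization is
$$(\epsilon,z)\mapsto\big((I+K)\epsilon+zFf,\ \langle\varphi\epsilon\rangle\big).$$
This is invertible because $F\langle f\varphi\rangle\ne0$. So the nearby pairs satisfying the equation form an analytic curve $(f_b,z(b))$, which is real for real $b$. Expanding the equation and pairing it with $\varphi$ gives
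$$f_b=f\,\big(1+b\varphi+O(b^2)\big),\qquad z(b)=\frac{\langle\varphi^3\rangle}{F\langle f\varphi\rangle}\,b^2+O(b^3).$$

The curve contains $(f(z),z)$ for small $z\in\mathbb H$. Hence $z(b)$ vanishes to some finite order $m\ge2$, which proves isolation. On this branch $b$ is an analytic function of $z^{1/m}$, so it extends continuously to small real $z$. It remains to show that $m=2$.

First, $b$ is real for small $z>0$. To see this, put
$$\Theta(z)=\arg F(z)-\big\langle\arg\big(f(z)F(z)\big)\big\rangle,$$
with arguments in $(-\pi,0)$, as Lemma 4(ii) permits. This is a continuous branch of $-\operatorname{Im}\langle\log f(z)\rangle$. With $z=x+i\eta$, we have $\partial\Theta/\partial x=\frac12\operatorname{Im}F(z)^2<0$.

By (5), $\Theta\to0$ as $x\to+\infty$. Since $f>0$, also $\Theta\to0$ as $z\to0$. For $x>0$ it follows that $0<\Theta(x+i\eta)<\Theta(i\eta)\to0$ as $\eta\to0$. So $\Theta$ vanishes on a small positive interval, and $F^2$ is real there. By Lemma 9 the scaling there, being close to $f$, is real. Hence $b$ is real.

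Next, let $\lambda(b)$ be the simple eigenvalue of $K_b=f_b(a+z(b)J)f_b$ near $-1$, with eigenvector $\varphi_b$ near $\varphi$. Differentiating as in (3) and pairing with $\varphi_b$ gives
$$(1+\lambda(b))\,\langle\varphi_b\,\partial_bf_b/f_b\rangle=-z'(b)\,\langle f_b\rangle\langle f_b\varphi_b\rangle .$$
All three means are nonzero at $b=0$. Thus $1+\lambda$ vanishes to order exactly $m-1$.

Let $z$ traverse a small upper semicircle, starting on the positive axis. Then $1+\lambda$ starts out real, and its argument changes by $(m-1)\pi/m+o(1)$. The scalings along the way are good, so $|\lambda|\le1$ and $\operatorname{Re}(1+\lambda)>0$. Therefore $(m-1)/m\le1/2$. ∎

**Lemma 11.** *There is an $R>1$ such that every solution with $\|\psi\|\le R$ is standard.*

**Proof** Take solutions $\psi_i$ with $\limsup\|\psi_i\|\le1$. The functions $1/\psi_i=K\psi_i$ are uniformly bounded and Lipschitz. By (∗), a subsequence of $\psi_i$ converges uniformly to a solution $\psi$. Then
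$$1=\langle\psi\cdot K\psi\rangle\le\|\psi\|\,\|K\psi\|\le\|\psi\|^2\le1,$$
so $\psi$ is standard by Lemma 9.

The standard solutions are isolated. This follows from Lemma 10 in the edge case, and from the invertibility of $I+K$ and $I+\bar K$ otherwise. So the subsequence is eventually standard. ∎

## 7 A Recurrence with Two Initial Values

Expanding a hafnian along one row gives a recurrence for its subhafnians. Its limiting form is (8) below. We show that a sequence satisfying (8) with small exponential growth is controlled by two numbers.

**Proposition 12.** *For even $m\ge0$, let $\Lambda_m\in L^2([0,1]^m)$ be symmetric, with $\|\Lambda_m\|\le R^m$. Suppose that for almost all $(\mathbf s,r)$,*
$$\Lambda_m(\mathbf s)=\int K(r,r')\,\Lambda_{m+2}(\mathbf s,r,r')\,dr'.\tag{8}$$
*Then, with $C$ depending only on $a$ and $f$,*
$$\|\Lambda_m\|\le C(m+1)\Big(|\Lambda_0|+\Big|\iint f(r)f(s)\Lambda_2(r,s)\,dr\,ds\Big|\Big).$$

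**Proof** *Step 1: an algebra.* Consider series $\sum_{m\ge0}p_m$ of symmetric functions $p_m\in L^2([0,1]^m)$, with norm $\sum R^m\|p_m\|$. Under the symmetrized tensor product they form a commutative Banach algebra. Let $\mathcal B$ be its quotient by the closed ideal generated by the elements
$$\operatorname{Sym}\big(\chi(r)K(r,r')\big)-\langle\chi\rangle\qquad(\chi\in L^2).$$
Put $\Lambda_m=0$ for odd $m$. By (8), integration against the $\Lambda_m$ defines a bounded linear functional $\Lambda$ on $\mathcal B$.

Write $Y(\chi)\in\mathcal B$ for the class of $\chi\in L^2$ in degree one, and put $d(r)=Y(K(r,\cdot))$. For an interval $I$ containing $r$, the Lipschitz property of $K$ gives
$$Y(\chi1_I)\,d(r)=\int_I\chi+O\big(|I|\,\|\chi1_I\|\big).\tag{9}$$
Taking $\chi=1/|I|$ with $I$ short shows that $d(r)$ is invertible. Let $y(r)=d(r)^{-1}$, a continuous function of $r$.

Multiply (9) by $y(r)$ and sum over finer and finer partitions. This gives $Y(\chi)=\int\chi y$. Consequently the $y(r)$ generate $\mathcal B$, and
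$$y\cdot Ky=1,\qquad\Lambda_m(\mathbf s)=\Lambda\big(y(s_1)\cdots y(s_m)\big)\quad\text{a.e.}$$

*Step 2: splitting the algebra.* A character of $\mathcal B$ sends $y$ to a solution $\psi$, and $\psi$ determines the character. Since $|\langle\chi\psi\rangle|\le\|Y(\chi)\|\le R\|\chi\|$, we have $\|\psi\|\le R$. So $\psi$ is standard, by Lemma 11.

The element $Y(f)$ takes distinct values, among $\pm F$ and $\pm\bar F$, at distinct characters. Its Riesz idempotents split $\mathcal B$ into at most four algebras, each with a single character.

Work in one summand, with standard solution $\psi$. Write $y=\psi(1+\epsilon)$ and $\tilde K=\psi K\psi$, which is $K$ or $\bar K$. Then
$$(I+\tilde K)\epsilon=-\epsilon\cdot\tilde K\epsilon.\tag{10}$$

The elements $\epsilon(r)$ form a compact commuting family, and each has spectral radius zero. Given $\delta>0$, approximate them within $\delta/2$ by finitely many members of the family. A product of $j$ of these finitely many has norm $O((\delta/2)^j)$. Expanding, a product of any $j$ members has norm $O(\delta^j)$.

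Thus the $\epsilon(r)/\delta$ generate a bounded semigroup. Any bounded semigroup lies in the unit ball of an equivalent algebra norm [5, §4]. We may therefore assume $\|\epsilon\|_\infty\le\delta$, with $\delta$ as small as we wish. The constants below depend only on scalar kernels, and not on this choice of norm.

*Step 3: solving (10).* In the bulk and exterior cases, $(I+\tilde K)^{-1}$ is the identity plus an operator with bounded kernel. So $\|\epsilon\|_\infty\le C\delta\|\epsilon\|_\infty$, and $\epsilon=0$.

In the edge case write $\epsilon=b\varphi+\epsilon_1$, where $b=\int\varphi\epsilon$ is an element of the summand. Equation (10) becomes
$$(I+K+\varphi\varphi^*)\,\epsilon_1=b^2\varphi^2+O(\delta\|\epsilon_1\|_\infty).$$
The operator on the left is invertible, so $\|\epsilon_1\|_\infty\le C\|b^2\|$. Pairing the equation with $\varphi$ gives $|\langle\varphi^3\rangle|\,\|b^2\|\le C\delta\|\epsilon_1\|_\infty$. By Lemma 10, it follows that $b^2=0$ and $\epsilon_1=0$.

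*Step 4: the even moments.* Combining the summands, there are scalars $\alpha,\beta$ such that for even $m$:

| Case | $\Lambda_m(\mathbf s)$ | $\Lambda_0$ | $\iint f(r)f(s)\Lambda_2$ |
|---|---|---|---|
| Bulk | $\alpha+\beta\prod\omega(s_i)$ | $\alpha+\beta$ | $\alpha F^2+\beta\bar F^2$ |
| Exterior | $\alpha$ | $\alpha$ | $\alpha F^2$ |
| Edge | $\alpha+\beta\sum\varphi(s_i)$ | $\alpha$ | $\alpha F^2+2\beta F\langle f\varphi\rangle$ |

By Lemma 9, the last two columns determine the scalars that occur. The bound follows. ∎

## 8 The Proof of Theorem 1

We return to the arrays $A_N$. Put $f_k=f(k/N)$, and let $K_N$ be the matrix with entries $f_k(A_N)_{kl}f_l$. Then $K_N\to K$ uniformly. For $S\subseteq[N]$ of even size, define
$$H(S)=\frac{\operatorname{haf}\,(K_N)_{[N]\setminus S}}{(N-|S|-1)!!}.$$
Expanding along a row $k\notin S$ gives
$$(N-|S|-1)\,H(S)=\sum_{l\notin S\cup\{k\}}(K_N)_{kl}\,H(S\cup\{k,l\}).\tag{11}$$

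Let $H_j$ be the root mean square of $|H(S)|$ over $|S|=j$. Fix $q$ with $1<q<R$. Let $Q$ be the maximum of $q^{-j}H_j$ over even $j$, attained at $j=j_N$.

**The maximum occurs at $j_N=o(N)$.** We have $\|K_N\|=1+o(1)$. The entries of $K_N$ are bounded, so $\tau(K_N)=O(\sqrt N)$. Lemma 5, applied to $K_N/\|K_N\|$, gives $H_j\le e^{o(N)}$ uniformly in $j$. It is therefore enough to show that $Q\ge e^{-o(N)}$.

Group the terms of $P_{A_N}(z)$ by the set of vertices whose matches contribute $z$. This gives
$$\frac{|P_{A_N}(z)\prod f_k|}{(N-1)!!}\le\sum_{i=0}^n\binom ni|z|^i\,\|f\|_\infty^{2i}\,H_{2i}\le Q\,(1+C|z|)^n.\tag{12}$$

Fix a small $\eta>0$, and let $u$ be the subharmonic function of Section 5 for $A_N$. In the region $\operatorname{Im}z>\eta/2$, $|z|<4\rho$, remove the disk $|z-i\eta|\le\eta/4$. Its boundary has positive harmonic measure as seen from $2i\rho$. By Proposition 7 and the two-constants theorem, the disk contains a point $z_N$ with $u(z_N)\ge-C_\eta\log^3N$.

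All limit points of $f(z)$ at $0$ have modulus $|f|$. So $|f_N(z_N)|/|f|$ is uniformly close to $1$ when $\eta$ is small and $N$ is large. Insert $z_N$ in (12), let $N\to\infty$, and then let $\eta\to0$. We obtain $Q\ge e^{-o(N)}$.

**Choosing a base set.** Fix a large even $m$, to be specified below. Along a subsequence, one of two cases holds:

(a) $j_N\ge m$ for all $N$, and we put $p=m$;

(b) $j_N$ equals a constant $p<m$.

For a set $S_0$ of size $j_N-p$ and even $i$, define
$$\Lambda^N_i(k_1,\dots,k_i)=H(S_0\cup\{k_1,\dots,k_i\})$$
when the $k$'s are distinct and outside $S_0$, and $\Lambda_i^N=0$ otherwise. Averaged over $S_0$, the quantity $\|\Lambda_i^N\|^2$ is at most $Q^2q^{2|S_0|+2i}$. For $i=p$ the average is $1-o(1)$ times this bound, since $|S_0|=o(N)$.

Compare the averages of $\|\Lambda_p^N\|^2$ and $\sum_iR^{-2i}\|\Lambda_i^N\|^2$. We find a set $S_0$ for which, after multiplying all the $\Lambda_i^N$ by one constant,
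$$\|\Lambda_i^N\|\le R^i\ \text{ for all } i,\qquad\|\Lambda_p^N\|\ge c\,q^p,\qquad c=\tfrac12\sqrt{1-q^2/R^2}.\tag{13}$$

**Passing to the limit.** Since $|S_0|=o(N)$, equations (11) and (13) show that for each fixed $i$ the functions $\Lambda_i^N$ satisfy (8) up to an error $o(1)$ in $L^2$.

For $i\ge2$, apply this twice and use symmetry. With $\mathbf s\in[0,1]^{i-1}$,
$$\Lambda_i^N(\mathbf s,r)-\Lambda_i^N(\mathbf s,r')=\int\big(K(r',x)-K(r,x)\big)\,\Lambda^N_{i+2}(\mathbf s,r,r',x)\,dx+o(1)$$
in $L^2(\mathbf s,r,r')$.

Divide $[0,1]$ into intervals of length $\delta$, and average over $r'$ in the interval containing $r$. The squared $L^2$ distance from $\Lambda_i^N$ to this average is at most $\delta^{-1}(C_i\delta^2+o(1))$. By symmetry the same holds in each variable. Thus the bounded sequence $\Lambda_i^N$ is eventually within $O_i(\sqrt\delta)$ of a fixed finite-dimensional space, for every such $\delta$. It is therefore precompact in $L^2$.

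A diagonal subsequence converges to a family $(\Lambda_i)$ that satisfies the hypotheses of Proposition 12 and has $\|\Lambda_p\|\ge cq^p$.

In case (a), Proposition 12 gives $cq^m\le C(m+1)$, with $c$ and $C$ independent of $m$. We choose $m$ so large that this is false.

In case (b), $S_0$ is empty. Now $H(\varnothing)$ is a multiple of $P_{A_N}(0)$, and $\sum_{k\ne l}f_kf_lH(\{k,l\})$ is a multiple of $P'_{A_N}(0)$. Both vanish by (6). Hence both initial values in Proposition 12 are zero, and $\Lambda_p=0$. This contradiction proves Theorem 1. ∎

**Remark** The bound on the ratio of steps gives the compactness in Lemma 8 and the strict positivity in Lemma 9. Without such a hypothesis, multiple zeros do occur: an array whose only nonzero entry is $a_{12}=a_{21}=1$ has a zero of order $n-1$ at the origin. So excluding multiple zeros cannot work unchanged on the whole closed cone of monotone arrays. Is there an exact counterpart of (1), for subhafnians in place of scalings, that proves the conjecture for every $n$?
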